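# Duals of pointed Hopf algebras of Cartan type and the Bruhat decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beattie computed the coradical of the dual of certain liftings of quantum linear spaces with one or two deformed relations. We determine the whole dual coalgebra for unlinked liftings of every finite Cartan type and every rank, under the usual good-order hypothesis. It is a direct sum of pieces, each given explicitly by a Weyl group element. The proof also determines every fibre of a quantum Borel algebra at a root of unity of odd order (prime to 3 in type $G_2$) up to isomorphism.

## 1. Introduction

The field $k$ is algebraically closed of characteristic $0$. The degree of a homogeneous element $u$ is written $|u|$.

### 1.1. The algebras

Let $\Gamma$ be a finite abelian group, with elements $g_i\in\Gamma$ and characters $\chi_i\in\widehat\Gamma$. Put $q_{ij}=\chi_j(g_i)$. Assume that $q_{ii}\ne1$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for a Cartan matrix $(a_{ij})$ of finite type. Let $\Phi,Q,P,W$ be its root system, root lattice, weight lattice and Weyl group. Extend $\alpha_i\mapsto g_i$ and $\alpha_i\mapsto\chi_i$ to homomorphisms $\mu\mapsto g_\mu$ and $\mu\mapsto\chi_\mu$ on $Q$, and put $q(\nu,\mu)=\chi_\mu(g_\nu)$. We assume:

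> **(H)** If $i$ is not an isolated vertex of the Dynkin diagram, the order of $q_{ii}$ is odd. It is prime to $3$ in components of exceptional type, and prime to $5$ in components of type $E_8$.

For quantum linear spaces (H) is empty. The order of $q_{ii}$ is a constant $N_J$ on each component $J$. We write $N_\beta=N_J$ for roots $\beta$ of $J$, and $NQ=\bigoplus_J N_JQ_J$.

Let $R$ be the algebra generated by the $x_i$ with the relations $(\operatorname{ad}_cx_i)^{1-a_{ij}}x_j=0$ for $i\ne j$. Its quotient by the powers $x_\beta^{N_\beta}$ of the root vectors is the Nichols algebra $\mathcal B(V)$. An *unlinked lifting* is a Hopf algebra
$$A=(R\#k\Gamma)\big/\big(x_\beta^{N_\beta}-u_\beta:\ \beta\in\Phi^+\big),\qquad u_\beta\in k\Gamma, \tag{1}$$
of dimension $|\Gamma|\prod_{\beta>0} N_\beta$. The subalgebra generated by the $x_\beta^{N_\beta}$ does not depend on the choice of root vectors, so neither does the form of (1).

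The Andruskiewitsch–Schneider algebras $u(\mathcal D,0,\mu)$ have this form. By [AS, Theorem 0.1], if all prime divisors of $|\Gamma|$ exceed $7$, then every finite-dimensional pointed Hopf algebra with group $\Gamma$ and connected Dynkin diagram is an unlinked lifting satisfying (H).

Liftings are cocycle deformations of $\mathcal B(V)\#k\Gamma$ [AG]. Hence the *algebra* $A^*$ is the same as in the graded case [B, Corollary 2.3]. The problem is to find the *coalgebra* $A^*$, that is, the algebra $A$.

### 1.2. Previous results

- Beattie [B, Theorems 3.3 and 3.6, Corollaries 3.5 and 3.9] found the coradical of $A^*$ for quantum linear spaces with one deformed power, and for a special family with two deformed powers of odd squarefree order.
- Andruskiewitsch and Beattie [AB] found the simple modules of all liftings of quantum planes. Krop and Radford [KR] treated liftings of quantum linear spaces of nilpotent type. Xiong and Hu [XH] found the coradical of $A^*$ in the Clifford case. Type $A_2$ at $q=-1$ is treated in [A2].
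- Bagio, García and Márquez [BGM] realize liftings of Cartan type through finite subgroups of a Borel subgroup.
- For the standard quantum Borel algebra, the fibres over the Frobenius centre are constant along Bruhat cells ([DKP2]; see [AAY] for a generalization). De Concini and Procesi [DP2] found the number and dimension of their simple modules. Brown and Gordon [BG] showed that each fibre is a matrix ring over a skew group ring of some local algebra, and studied its blocks and quiver. The fibres are identified explicitly for $w=1$ and for $\ell(w)\ge|\Phi^+|-1$; see [BG, §2]. I know of no such identification for general $w$.

### 1.3. The main theorem

The subgroup $\Gamma_0=\bigcap_i\ker\chi_i$ is central in $A$. Therefore
$$A=\prod_{\gamma\in\widehat{\Gamma_0}}A_\gamma,\qquad A_\gamma=A/(g-\gamma(g):g\in\Gamma_0).$$
Let $G$ be the adjoint group of $\Phi$, with maximal torus $T$ and opposite Borel subgroups $B,B^-$. Let $\mathcal N$ be the unipotent radical of $B$. The $u_\beta$ lie in $k\Gamma_0$, and the numbers $\gamma(u_\beta)$, normalized as in §6, are the coordinates of a point $\zeta_\gamma\in\mathcal N$. Define $w=w(\gamma)\in W$ by
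$$\zeta_\gamma\in B^-wB^-.$$

We attach the following objects to $w$. The proof shows that they are well defined.

**Lattices.** Let $\Phi_0=\{\beta\in\Phi:\chi_\beta^{N_\beta}=1\}$ and $Q_0=\mathbb Z\Phi_0$. Let $\Lambda$ be the span of the $N_\beta\beta$ with $\beta\in\Phi_0$, and put $X=Q/\Lambda$. For $\lambda=\sum\lambda_i\varpi_i\in P$ and $\mu=\sum\mu_i\alpha_i\in Q$, put
$$[\lambda,\mu]=\prod_iq_{ii}^{\lambda_i\mu_i}.$$

**A local algebra.** Fix a reduced word for the longest element $w_0$ whose first $l=\ell(w)$ letters spell $w$. It orders the positive roots as $\beta_1,\dots,\beta_M$. Put $N_w=N_{\beta_1}\cdots N_{\beta_l}$. Let $C_w\subset\mathcal B(V)$ be the subalgebra generated by $x_{\beta_{l+1}},\dots,x_{\beta_M}$, and let $\mathfrak m$ be its augmentation ideal.

**A twisted group algebra.** Let $H_w$ be the image of $(1-w)P$ in $X$. Let $k_\omega H_w$ be the twisted group algebra with basis $c_\nu$ and commutation rule $c_\nu c_\mu=\omega(\nu,\mu)c_\mu c_\nu$, where
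$$\omega(\nu,\mu)=[\lambda,\mu]\,q(\mu,\nu)^{-1}\qquad\text{for }\nu=\lambda-w\lambda .$$

**The model.** Let $\mathfrak B_w=C_w\otimes k_\omega H_w\otimes k[\Gamma/\Gamma_0]$. The three factors are subalgebras, and for homogeneous $u\in C_w$,
$$c_\nu u=q(\nu,|u|)\,uc_\nu,\qquad gu=\chi_{|u|}(g)\,ug,\qquad gc_\nu=\chi_\nu(g)\,c_\nu g .$$

**A subgroup of $\Gamma$.** For $g\in\Gamma$, choose $\lambda\in P$ with $[\lambda,\mu]=\chi_\mu(g)$ for all $\mu\in Q_0$. Let $\nu(g)\in H_w$ be the class of $\lambda-w\lambda$. Put
$$\Gamma_w=\{g\in\Gamma:\chi_{\nu(g)}=1\}.$$
For $\mu\in Q$, define a character of $\Gamma_w/\Gamma_0$ by $\psi_\mu(g)=\chi_\mu(g)\,q(\nu(g),\mu)^{-1}$.

**Theorem A.** *Let $A$ be an unlinked lifting satisfying (H). Let $\gamma\in\widehat{\Gamma_0}$ and $w=w(\gamma)$.*

1. *There is an algebra isomorphism $A_\gamma\cong\operatorname{Mat}_{m_w}(\mathfrak B_w)$, where $m_w^2=N_w/|H_w|$.*
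2. *$A_\gamma$ has exactly $n_w=[\Gamma_w:\Gamma_0]$ simple modules. Each has dimension $d_w=\sqrt{N_w\,[\Gamma:\Gamma_w]}$.*
3. *The character group of $\Gamma_w/\Gamma_0$ acts simply transitively on these modules. The $s$-th radical layer of the projective cover of a simple module $L$ is*
$$\bigoplus_{\mu\in Q}(\mathfrak m^s/\mathfrak m^{s+1})_\mu\otimes(\psi_\mu\cdot L).$$
*In particular, $A_\gamma$ is semisimple if and only if $w=w_0$.*

*Consequently, writing $\mathcal M^c(d,k)$ for the $d\times d$ matrix coalgebra, there are coalgebra isomorphisms*
$$A^*\cong\bigoplus_\gamma\mathcal M^c(m_{w(\gamma)},k)\otimes\mathfrak B_{w(\gamma)}^*,\qquad \operatorname{corad}A^*\cong\bigoplus_\gamma\mathcal M^c(d_{w(\gamma)},k)^{\oplus n_{w(\gamma)}}.$$

**What is new.** Theorem A allows any rank, any Cartan type, any realization over $\Gamma$ and any root vector parameters. It gives the entire coalgebra, including its coradical filtration, Cartan matrix and quiver. To my knowledge, parts 1 and 3 are new even for the standard quantum Borel algebra, where part 2 is the theorem of [DP2].

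We do not treat linked liftings, which include the small quantum groups $u_q(\mathfrak g)$ and some of the algebras in [AB, KR, XH]. Nor do we treat orders excluded by (H).

**Method.** We split off the semisimple part of a fibre using Cauchon's deleting-derivations map [C], which was adapted to roots of unity in [Ha, LLR]. This works only at generic points of a Bruhat cell. The usual next step, from [DL, DKP2], is to move to a generic point by Hamiltonian flows. That is not enough here, because the flows need not commute with $\Gamma$ when $\Phi_0\neq\Phi$. We prove instead that the splitting has no poles anywhere on the cell. The result is a root-of-unity analogue of the Kazhdan–Lusztig product decomposition transverse to a Schubert cell; compare [G] for generic $q$ and [LY] for the Poisson version.

## 2. Recollections

In §§2–5, $\Phi$ is irreducible and $N>1$ is odd, and prime to $3$ in type $G_2$. Let $\epsilon$ be a primitive $N$-th root of unity. Normalize the form by $(\alpha_i,\alpha_j)=d_ia_{ij}$ with $\min d_i=1$. Put $\mathcal A=k[v]_{(v-\epsilon)}$ and $h=v/\epsilon-1$. Then
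$$v^m\equiv1+mh\pmod{h^2}\qquad\text{if }N\mid m. \tag{2}$$

Let $\mathbf U$ be the $\mathcal A$-subalgebra of $U_v(\mathfrak g)$ generated by the $E_i$, and let $U=\mathbf U/h\mathbf U$. This is the De Concini–Kac algebra $U_\epsilon^+$, presented by the quantum Serre relations. In general, bold letters denote $\mathcal A$-forms and ordinary letters their reductions modulo $h$.

The braided coproduct $\Delta(E_i)=E_i\otimes1+1\otimes E_i$ is an algebra map for the product $(1\otimes b)(a\otimes1)=v^{(|a|,|b|)}a\otimes b$. We also use a second twisted tensor product $\mathcal C\boxtimes \mathcal C'$ of graded algebras, in which
$$cc'=v^{(|c|,|c'|)}c'c\qquad(c\in \mathcal C,\ c'\in \mathcal C').$$
Over $k$ we put $v=\epsilon$ in this rule.

We use the Lusztig automorphisms for which $T_i(E_j)$ is proportional to $(\operatorname{ad}_cE_i)^{-a_{ij}}E_j$. Fix $w\in W$ and a reduced word $(i_1,\dots,i_M)$ for $w_0$ whose first $l$ letters spell $w$. Put
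$$\beta_a=s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a},\qquad E_{\beta_a}=T_{i_1}\cdots T_{i_{a-1}}E_{i_a},\qquad z_a=E_{\beta_a}^N\in U.$$
We use the following known facts.

**(F1)** [DP1, §9] The ordered monomials in the $E_{\beta_a}$, in either order, form an $\mathcal A$-basis of $\mathbf U$. For $a<b$, the element $E_{\beta_a}E_{\beta_b}-v^{(\beta_a,\beta_b)}E_{\beta_b}E_{\beta_a}$ is a combination of monomials in the $E_{\beta_c}$ with $a<c<b$.

**(F2)** [DKP1; DP1, §19] The polynomial algebra $Z=k[z_1,\dots,z_M]$ is a central Hopf subalgebra of $U$, independent of the reduced word. It is isomorphic to $k[\mathcal N]$, with $Z_{N\mu}$ corresponding to the functions satisfying $z(tnt^{-1})=\mu(t)z(n)$ for $t\in T$. It is closed under the Poisson bracket $\{z,z'\}=h^{-1}[\tilde z,\tilde z']\bmod h$, where tildes denote lifts to $\mathbf U$.

**(F3)** [HS, §7] The subalgebra $\mathbf U[w]$ generated by $E_{\beta_1},\dots,E_{\beta_l}$ satisfies $\Delta\mathbf U[w]\subset\mathbf U[w]\otimes\mathbf U$. This is proved over $k(v)$ and descends to $\mathcal A$ by (F1).

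Put $Z[w]=k[z_1,\dots,z_l]=Z\cap U[w]$. A *toral derivation* is a map $u\mapsto\xi(|u|)u$ with $\xi:Q\to k$ additive. Let $\mathscr D$ be the set consisting of the toral derivations and the derivations
$$D_a=h^{-1}[E_{\beta_a}^N,\ \cdot\ ]\bmod h\qquad(1\le a\le l)$$
of $U$. All of them preserve $Z$, $U[w]$, $Z[w]$ and the $Q/NQ$-grading.

## 3. The Bruhat cell

Identify $\mathcal N$ with the open cell of $G/B^-$. Then $Y=\mathcal N\cap B^-wB^-$ is a nonempty open subset of a $B^-$-orbit. It is smooth and irreducible of dimension $l$. Let $I\subset Z$ be its prime ideal. Part (a) below is known from [DKP2]; we prove it to fix conventions.

**Lemma 1.**

(a) *$I$ is a graded Poisson ideal.*

(b) *The map $\pi=(z_1,\dots,z_l):\mathcal N\to\mathbb A^l$ restricts to an étale map on $Y$.*

(c) *For $\zeta\in Y$, the local ring $\mathcal O=\mathcal O_{Y,\zeta}$ has no $\mathscr D$-stable ideals other than $0$ and $\mathcal O$.*

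*Proof.* (a) Fix $i$ and put $e=E_i^N$, a primitive element of $Z$. Define a derivation of $Z$ by
$$F_i(z)=\{e,z\}-(N\alpha_i,|z|)\,ez .$$
Let $\partial_j(z)$ be the coefficient of $E_j^N\otimes(\cdot)$ in $\Delta z$. Up to a nonzero scalar, $\partial_j$ is the vector field on $\mathcal N$ given by the left action of $\mathfrak g_{\alpha_j}$.

Since $\Delta$ is an algebra map over $\mathcal A$, formula (2) gives, with $\Delta z=\sum z'\otimes z''$,
$$\Delta\{e,z\}=\sum\Big(\{e,z'\}\otimes z''+z'\otimes\{e,z''\}-(N\alpha_i,|z''|)\,ez'\otimes z''+(N\alpha_i,|z'|)\,z'\otimes ez''\Big).$$
Taking the coefficient of $E_j^N$ in the first factor gives
$$\partial_j\{e,z\}=\{e,\partial_jz\}-\delta_{ij}(N\alpha_i,|z|)z+N^2(\alpha_i,\alpha_j)\,e\,\partial_jz .$$
Hence $[\partial_j,F_i]z=-2\delta_{ij}(N\alpha_i,|z|)z$.

The vector field of a suitable nonzero element of $\mathfrak g_{-\alpha_i}$ on $G/B^-$ has the same degree $N\alpha_i$ and the same commutators with the $\partial_j$. Its difference $D$ from $F_i$ commutes with all $\partial_j$. By induction on the degree of $z$, we have $\partial_jDz=D\partial_jz=0$ for all $j$. So $Dz$ is constant, and it is zero because it has positive degree. Thus the $F_i$ and the toral derivations generate the action of $\mathfrak b^-$ on $Z$.

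It follows that $I$ is graded and stable under each $\{E_i^N,\cdot\}$. The elements $z$ with $\{z,I\}\subset I$ form a Poisson subalgebra, so it remains to show that the $E_i^N$ generate $Z$ as a Poisson algebra. The Poisson subalgebra they generate is graded and $\mathfrak b^-$-stable. The image of its augmentation ideal in $Z^+/(Z^+)^2\cong(\mathfrak g/\mathfrak b^-)^*\cong\mathfrak n^-$ is a submodule containing all $\mathfrak g_{-\alpha_i}$. This image is therefore everything, and the subalgebra is $Z$.

(b) By (F3), $\Delta Z[w]\subset Z[w]\otimes Z$. So $\pi(n'n)=\pi(n)$ whenever $n'\in\mathcal N'=\pi^{-1}(0)$. Thus $\mathcal N'$ is a $T$-stable subgroup. Its roots are $\beta_{l+1},\dots,\beta_M$, so its Lie algebra is $\mathfrak n\cap w\mathfrak n$. Trivialize the tangent bundle of $G$ by right translation. Since $\pi$ is a coordinate projection, $\ker d\pi=\mathfrak n\cap w\mathfrak n$ at every point.

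Write $n\in Y$ as $b\dot wb'$, with $b'\in B^-$ and $b\in\exp(\mathfrak n^-\cap w\mathfrak n)$. The tangent space of $B^-wB^-$ at $n$ is $\operatorname{Ad}b\,(\mathfrak b^-+w\mathfrak b^-)$. Since $\operatorname{Ad}b$ preserves both $w\mathfrak n$ and $w\mathfrak n\cap\mathfrak n^-$,
$$w\mathfrak n\cap\operatorname{Ad}b\,(\mathfrak b^-+w\mathfrak b^-)=\operatorname{Ad}b\,(w\mathfrak n\cap\mathfrak n^-)=w\mathfrak n\cap\mathfrak n^- .$$
This space meets $\mathfrak n$ trivially. So $d\pi$ is injective on $T_nY$, and (b) follows because $\dim Y=l$.

(c) Consider the $\mathcal O$-module of derivations of $\mathcal O$ generated by the toral derivations and all $\{z,\cdot\}$ with $z\in Z$. It is closed under commutators and contains the $F_i$. Hence it contains the vector fields of $\mathfrak b^-$, which span $T_\zeta Y$. By (b), the forms $dz_1,\dots,dz_l$ are a basis of $\Omega_{\mathcal O/k}$, so this module is already generated by $\mathscr D$.

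Thus $\mathscr D$ spans $T_\zeta Y$. If $0\neq a\in\mathcal O$ vanishes at $\zeta$, some element of $\mathscr D$ therefore lowers its order of vanishing. So every nonzero stable ideal contains a unit. ∎

## 4. Deleting derivations

Let $\mathbf K$ be the subalgebra generated by $E_{\beta_{l+1}},\dots,E_{\beta_M}$. Let $\mathbf S$ be the quantum torus over $\mathcal A$ with generators $y_1^{\pm1},\dots,y_l^{\pm1}$, where $|y_a|=\beta_a$ and $y_ay_b=v^{(\beta_a,\beta_b)}y_by_a$ for $a<b$. Put $t_a=y_a^N\in S$.

**Lemma 2.** *There are a graded $\mathcal A$-algebra map $\Theta:\mathbf U\to\mathbf S\boxtimes\mathbf K$ with $\Theta(\mathbf U[w])\subset\mathbf S$, and a nonzero homogeneous $f\in Z[w]$, such that $\Theta$ induces isomorphisms*
$$U[f^{-1}]\cong S\boxtimes K,\qquad Z[f^{-1}]\cong k[t_1^{\pm1},\dots,t_l^{\pm1}]\otimes k[z_{l+1},\dots,z_M],$$
$$U[w][f^{-1}]\cong S,\qquad Z[w][f^{-1}]\cong k[t_1^{\pm1},\dots,t_l^{\pm1}].$$

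*Proof.* Let $\mathbf K_a$ be generated by the $E_{\beta_c}$ with $c>a$, and $\mathbf K'_a$ by those with $a<c\le l$. Fix $1\le a\le l$, and put $x=E_{\beta_a}$ and $\rho=v^{(\beta_a,\beta_a)}$. By (F1), $\mathbf K_{a-1}=\mathbf K_a[x;\sigma,\delta]$ is an Ore extension, with
$$\sigma(u)=v^{(\beta_a,|u|)}u,\qquad\delta(u)=xu-\sigma(u)x,\qquad\sigma\delta=\rho\,\delta\sigma .$$
Put $\delta^{(n)}=\delta^n/(n)_\rho!$. Note that $\rho$ specializes to a primitive $N$-th root of unity.

*Step 1: $\delta$ is locally nilpotent on $\mathbf K_a$, and each $\delta^{(n)}$ preserves $\mathbf K_a$ and $\mathbf K_a'$.*

First let $a=1$ and $i=i_1$. The elements $\delta^m(E_j)$ with $j\neq i$ generate a $\delta$-stable subalgebra $\mathbf K''\subset\mathbf K_1$. Then $\sum_n\mathbf K''x^n$ is a subalgebra containing all the $E_j$, so it equals $\mathbf U=\bigoplus_n\mathbf K_1x^n$. Hence $\mathbf K''=\mathbf K_1$.

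By the Serre relations, $\delta^n$ kills $\delta^m(E_j)$ for $n>-a_{ij}$. For $n\le-a_{ij}$ we have $n<N$, so $(n)_\rho!$ is a unit of $\mathcal A$. The $\rho$-Leibniz rule extends nilpotence and integrality from these generators to $\mathbf K_1$. The subalgebra generated by $E_{\beta_2},\dots,E_{\beta_b}$ is a $\delta$-stable direct summand of the $\mathcal A$-module $\mathbf K_1$, so it is also stable under the $\delta^{(n)}$.

For general $a$, extend $(i_a,\dots,i_M)$ to a reduced word for $w_0$, and transport the case $a=1$ by $T_{i_1}\cdots T_{i_{a-1}}$.

*Step 2: modulo $h$, each $\delta^{(n)}$ preserves $Z\cap K_a$, and it vanishes there unless $N\mid n$.*

Let $z\in Z\cap K_a$ be homogeneous, with homogeneous lift $\tilde z\in\mathbf K_a$. Since $z$ is central, $\delta(\tilde z)\in h\mathbf K_a$. We have
$$x^N\tilde z=\sum_{r=0}^N\binom Nr_{\!\rho}\,\delta^r\sigma^{N-r}(\tilde z)\,x^{N-r}.$$
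The terms with $0<r<N$ are divisible by $h^2$, and $(N)_\rho!$ is $h$ times a unit. Hence
$$\{z_a,z\}=(N\beta_a,|z|)\,zz_a+c\,\delta^{(N)}(z),\qquad c\in k^\times .$$
By (F2), $\delta^{(N)}(z)\in Z$. Finally, for $0\le r<N$, the operator $\delta^{(mN+r)}$ is a unit multiple of $(\delta^{(N)})^m\delta^r$. This proves Step 2.

*Step 3: Cauchon's map.*

The powers of $x$ form an Ore set, because $\delta$ is locally nilpotent. For $u\in\mathbf K_a$ put
$$\theta(u)=\sum_{n\ge0}(1-\rho)^{-n}\,\delta^{(n)}\sigma^{-n}(u)\,x^{-n}\in\mathbf K_{a-1}[x^{-1}].$$
Let $u$ be homogeneous. Comparing coefficients shows that $\theta(u)$ is the unique homogeneous element of the form $u+\sum_{n>0}u_nx^{-n}$, with $u_n\in\mathbf K_a$, that satisfies $x\theta(u)=v^{(\beta_a,|u|)}\theta(u)x$. By uniqueness $\theta$ is multiplicative. With $y_a\mapsto x$, it defines an algebra map
$$\mathcal A[y_a^{\pm1}]\boxtimes\mathbf K_a\longrightarrow\mathbf K_{a-1}[x^{-1}].$$
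This map is injective by leading terms in $x$. It is surjective by induction on the least $n$ with $\delta^n(u)=0$.

The same induction shows that it carries $\mathcal A[y_a^{\pm1}]\boxtimes\mathbf K'_a$ onto $\mathbf K'_{a-1}[x^{-1}]$. Using Step 2, it also shows that the reduction modulo $h$ carries $k[t_a^{\pm1}]\otimes(Z\cap K_a)$ onto $(Z\cap K_{a-1})[z_a^{-1}]$, and likewise with $K'$ in place of $K$.

Compose the inverses of these isomorphisms for $a=1,\dots,l$ to obtain $\Theta$. Modulo $h$, each step inverts one nonzero homogeneous element of the current localization of $Z[w]$. Take $f$ to be the product of their numerators. ∎

## 5. The fibres

For $\zeta\in Y$ put
$$U_\zeta=U/(z_a-z_a(\zeta):a\le M),\qquad U[w]_\zeta=U[w]/(z_a-z_a(\zeta):a\le l),$$
and let $C=K/(z_{l+1},\dots,z_M)$.

Let $Q_0\subset Q$ be a sublattice generated by roots, such that $z_a(\zeta)=0$ whenever $\beta_a\notin Q_0$. These three algebras are then graded by $X=Q/NQ_0$. The choice $Q_0=Q$ is always allowed.

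**Theorem B.**

(a) *There is an isomorphism of $X$-graded algebras $U_\zeta\cong U[w]_\zeta\boxtimes C$.*

(b) *We have $(1-w)P\subset Q_0$.*

(c) *Suppose that $Q/Q_0$ has no element of prime order dividing $N$. Then, as $X$-graded algebras,*
$$U[w]_\zeta\cong\operatorname{End}(\mathsf V)\otimes k_{\omega_0}H .$$
*Here $\mathsf V$ is an $X$-graded vector space, $H$ is the image of $(1-w)P$ in $X$, and the commutator form is $\omega_0(\lambda-w\lambda,\mu)=\epsilon^{(\lambda+w\lambda,\mu)}$.*

*Proof of (a).* By Lemma 1(b), $I\cap Z[w]=0$, so $f\notin I$. We first determine $I[f^{-1}]$ in the coordinates of Lemma 2.

By Lemma 1(a), this ideal is stable under the derivations
$$z\longmapsto(N\beta_a,|z|)z-t_a^{-1}\{t_a,z\}\qquad(1\le a\le l).$$
Brackets may be computed in $\mathbf S\boxtimes\mathbf K$. By (2), the $a$-th derivation kills the second tensor factor, and it multiplies $t_1^{m_1}\cdots t_l^{m_l}$ by
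$$N^2\Big((\beta_a,\beta_a)m_a+2\sum_{b<a}(\beta_a,\beta_b)m_b\Big).$$
This system is triangular with nonzero diagonal. So $I[f^{-1}]$ is stable under every $t_a\,\partial/\partial t_a$, and its zero set has the form $(k^\times)^l\times Y'$.

The zero set is irreducible of dimension $l$, so $Y'$ is a point. This point is fixed by $T$, so it is the origin. Hence $I[f^{-1}]$ is generated by the elements $z_{l+1},\dots,z_M$ of the second factor.

Let $\mathcal K$ be the function field of $Y$. We have shown that $\mathcal K=\operatorname{Frac}Z[w]$ and that
$$\mathcal K\otimes_ZU=\mathcal K\otimes_{Z[w]}(U[w]\boxtimes C).$$
With $\mathcal O=\mathcal O_{Y,\zeta}$, this algebra contains the two $\mathcal O$-subalgebras
$$\mathcal L_1=\mathcal O\otimes_ZU,\qquad\mathcal L_2=\mathcal O\otimes_{Z[w]}(U[w]\boxtimes C).$$
Each is free of finite rank over $\mathcal O$ and spans the algebra over $\mathcal K$.

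The derivations in $\mathscr D$ preserve $I$. So they act on $\mathcal K\otimes_ZU$ and preserve $\mathcal L_1$. They also preserve $\mathcal L_2$. Indeed, they preserve $\mathcal O$ and $U[w]$, and the toral ones preserve $C$. Moreover, for $a\le l$ the element $\Theta(E_{\beta_a}^N)$ lies in $\mathbf S$ and has degree $N\beta_a$. Therefore (2) gives
$$D_a(u)=(N\beta_a,|u|)\,z_au\qquad(u\in C\text{ homogeneous}).$$

It follows that $\{c\in\mathcal O:c\mathcal L_1\subset\mathcal L_2\}$ is a nonzero $\mathscr D$-stable ideal. By Lemma 1(c) it contains $1$. The same holds with the two lattices exchanged, so $\mathcal L_1=\mathcal L_2$.

Reducing modulo the maximal ideal of $\mathcal O$ gives $U_\zeta\cong U[w]_\zeta\boxtimes C$. The group $\operatorname{Hom}(X,k^\times)$ acts through the $Q$-grading, fixes $\zeta$, and commutes with all the maps used. So the isomorphism is $X$-graded.

*Proof of (b).* The point $\zeta$ is fixed by $\operatorname{Hom}(Q/Q_0,k^\times)\subset T$. Hence it lies in the product of the root subgroups for $\Phi^+\cap Q_0$. Apply the Bruhat decomposition in the reductive subgroup containing $T$ with root system $\Phi\cap Q_0$. It shows that $w$ is a product of reflections in roots of $Q_0$, which gives (b).

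*Proof of (c). Step 1: as a $Q/NQ$-graded algebra, $U[w]_\zeta$ is independent of $\zeta\in Y$.*

The algebra $U[w]$ is free over $Z[w]$ on the ordered monomials with exponents less than $N$. Its structure constants define a morphism $\mathsf m$ from $Y$ to the space of graded multiplications on a fixed $Q/NQ$-graded vector space. Let $\mathsf G$ be the group of graded automorphisms of that vector space.

Each $D\in\mathscr D$ acts on the monomial basis by a matrix in $\operatorname{Lie}(\mathsf G)\otimes Z[w]$. The Leibniz rule says that $D(\mathsf m)$ is, up to sign, the result of applying this matrix to $\mathsf m$. So the ideal of the orbit closure $\overline{\mathsf G\,\mathsf m(\zeta)}$ pulls back to a $\mathscr D$-stable ideal of $\mathcal O$. This ideal is proper, hence zero by Lemma 1(c).

Thus $\mathsf m(Y)\subset\overline{\mathsf G\,\mathsf m(\zeta)}$ for every $\zeta\in Y$. All these orbits have the same closure, so they coincide.

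Now take a point where $f\ne0$ and rescale the $y_a$. Lemma 2 gives a $Q/NQ$-graded isomorphism
$$U[w]_\zeta\cong\bar S:=S/(y_1^N-1,\dots,y_l^N-1).$$
The algebra $\bar S$ is a twisted group algebra of $(\mathbb Z/N)^l$, so it is semisimple.

*Step 2: normal elements of $\bar S$.*

Let $\nu\in Q/NQ$, and let $t$ be a character of $Q/NQ$. Say that $(\nu,t)$ *occurs* in a graded algebra if some nonzero element $c$ of degree $\nu$ satisfies $cu=t(|u|)uc$ for all homogeneous $u$.

In $\bar S$ we may take $c$ to be a monomial $y_1^{m_1}\cdots y_l^{m_l}$, since the monomials are eigenvectors for conjugation by each $y_b$. Then $\nu=\sum m_a\beta_a$ and $cy_b=\epsilon^{e_b}y_bc$, where
$$e_b=-(\nu,\beta_b)+m_b(\beta_b,\beta_b)+2\sum_{a<b}m_a(\beta_a,\beta_b).$$
Every $2d_i$ is prime to $N$, so we can write $t=\epsilon^{(2\lambda-\nu,\,\cdot\,)}$ with $\lambda\in P$, unique modulo $NP$. The conditions $t(\beta_b)=\epsilon^{e_b}$ become
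$$m_b\equiv\Big\langle\lambda-\sum_{a<b}m_a\beta_a,\ \beta_b^\vee\Big\rangle\pmod N .$$
Their unique solution modulo $N$ is $m_b=\langle\lambda,\alpha_{i_b}^\vee\rangle$. Indeed, with these values one has inductively $\lambda-\sum_{a\le b}m_a\beta_a=s_{i_1}\cdots s_{i_b}\lambda$. So the pairs that occur are exactly
$$\big(\lambda-w\lambda,\ \epsilon^{(\lambda+w\lambda,\,\cdot\,)}\big),\qquad\lambda\in P. \tag{3}$$

For $(\nu,t)=(0,1)$ we get $m_b\equiv0$ for all $b$. So the central elements of degree zero are the scalars. A graded ideal of a semisimple algebra is generated by a central idempotent of degree zero. Hence $\bar S$ is graded simple.

*Step 3: the finer grading.*

An $X$-graded ideal is $Q/NQ$-graded, so $U[w]_\zeta$ is $X$-graded simple. By the graded Wedderburn theorem [EK, Chapter 2], a finite-dimensional $X$-graded simple algebra has the form $\operatorname{End}(\mathsf V)\otimes k_{\omega'}H'$. Here $\mathsf V$ is a graded vector space, $H'\subset X$ is a finite subgroup, and $\omega'$ is the commutator form of a twisted group algebra of $H'$.

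In our case $|H'|$ divides $\dim U[w]_\zeta=N^l$. The kernel of $X\to Q/NQ$ is isomorphic to $Q/Q_0$. By hypothesis, therefore, $H'$ embeds in $Q/NQ$.

For the $Q/NQ$-grading on $\operatorname{End}(\mathsf V)\otimes k_{\omega'}H'$, the pair $(\nu,t)$ occurs exactly when $\nu\in H'$ and $t|_{H'}=\omega'(\nu,\cdot)$. To see this, let $t_{\mathsf V}$ be the diagonal operator defined by $t$. If $c$ realizes $(\nu,t)$, then $t_{\mathsf V}^{-1}c$ centralizes $\operatorname{End}(\mathsf V)$, so $c$ is a multiple of $t_{\mathsf V}\otimes c_\nu$. The converse is immediate.

Comparing with (3), we find that $H'$ and $H$ have the same image in $Q/NQ$, and that $\omega'=\omega_0$. Both groups lie in $Q_0/NQ_0$: the first because it is killed by $N$, the second by (b). The hypothesis gives $Q_0\cap NQ=NQ_0$, so $Q_0/NQ_0$ embeds in $Q/NQ$. Hence $H'=H$. ∎

## 6. Proof of Theorem A

We return to the notation of §1.

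### 6.1. Reduction to the fibres

For a component $J$ with at least two vertices, (H) gives a primitive $N_J$-th root of unity $\epsilon_J$ with $q_{ii}=\epsilon_J^{2d_i}$ for $i\in J$. Let $U_J$ be the corresponding algebra of §2, and put $p(\alpha_i,\alpha_j)=\epsilon_J^{(\alpha_i,\alpha_j)}$ for $i,j\in J$.

For an isolated vertex $J=\{i\}$, put $U_J=k[E_i]$ and $p(\alpha_i,\alpha_i)=q_{ii}$. Regard $k[E_i^{N_J}]$ as the coordinate ring of the root subgroup.

Set $p=1$ between different components. Then $p$ is a symmetric bicharacter of $Q/NQ$. Let $U=\bigotimes_JU_J$.

The bicharacter $r=q/p$ of $Q$ is alternating. Its radical contains $\Lambda$, since $r(\mu,N_\beta\beta)=\chi_\beta^{N_\beta}(g_\mu)$. So $r$ and $q$ descend to $X$. Using a cyclic decomposition of $X$, choose a bicharacter $\tau$ of $X$ with $\tau(\nu,\mu)/\tau(\mu,\nu)=r(\nu,\mu)$.

Let $U^\tau$ be $U$ with the product $u*u'=\tau(|u|,|u'|)uu'$. Twisting turns $p$-commutators into nonzero multiples of $q$-commutators. Hence $x_i\mapsto E_i$ identifies $R$ with $U^\tau$; compare [AS, §§1–2]. Take for $x_\beta$ a multiple of $E_\beta$ such that $x_\beta^{N_\beta}$ is the element $z_\beta=E_\beta^{N_\beta}$ of $U$.

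If $\beta\notin\Phi_0$, conjugating the relation $z_\beta=u_\beta$ by $\Gamma$ gives $u_\beta=0$. If $\beta\in\Phi_0$, then $z_\beta$ has $X$-degree zero, so it is central in $R\#k\Gamma$. Then $u_\beta$ commutes with every $x_i$ in $A$. The elements $x_ig$ are linearly independent in $A$, so $u_\beta\in k\Gamma_0$.

Define $\zeta=\zeta_\gamma\in\mathcal N$ by $z_\beta(\zeta)=\gamma(u_\beta)$. Extend $\gamma$ to a character of $\Gamma$, and replace each $g$ by $\gamma(g)^{-1}g$. The presentation (1) then gives
$$A_\gamma\cong(U_\zeta)^\tau\#k[\Gamma/\Gamma_0]. \tag{4}$$

The subsystem $\Phi_0=\Phi\cap Q_0$ is closed. For a closed subsystem, the torsion of $Q/Q_0$ involves only bad primes [SS, I.4.3]. These are $2$ outside type $A$, also $3$ in exceptional types, and also $5$ in type $E_8$. By (H), the hypothesis of Theorem B(c) therefore holds on each component with at least two vertices. For an isolated vertex the corresponding summand of $Q/Q_0$ is $0$ or $\mathbb Z$. In particular,
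$$Q_0\cap NQ=\Lambda. \tag{5}$$

### 6.2. Part 1

For an isolated vertex, the fibre is $k[E_i]/(E_i^{N_J})$ if the corresponding component of $w$ is $1$. It is the group algebra of $\mathbb Z/N_J$ if that component is $s_i$, and in that case $\alpha_i\in\Phi_0$.

Combine this with Theorem B on the other components. We obtain $(1-w)P\subset Q_0$. We also obtain a full set of homogeneous matrix units $e_{ab}$, $1\le a,b\le m$, in $U_\zeta$, with each $e_{aa}$ of degree zero, such that
$$e_{11}U_\zeta e_{11}=k_{\omega_0}H_w\otimes C .$$
Here $C$ is the tensor product of the local factors of the components, and
$$c_\nu u=p(\nu,|u|)\,uc_\nu\quad(u\in C),\qquad\omega_0(\nu,\mu)=[\lambda,\mu]\,p(\nu,\mu)^{-1}\quad(\nu=\lambda-w\lambda).$$
Counting dimensions gives $m^2|H_w|=N_w$.

After twisting, the $e_{aa}$ remain pairwise equivalent orthogonal idempotents with sum $1$. They commute with $\Gamma$. So (4) gives
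$$A_\gamma\cong\operatorname{Mat}_m\big((e_{11}U_\zeta e_{11})^\tau\#k[\Gamma/\Gamma_0]\big).$$
Twisting multiplies a commutation factor in degrees $(\nu,\mu)$ by $r(\nu,\mu)=p(\mu,\nu)/q(\mu,\nu)$. It therefore changes $p$ into $q$ and $\omega_0$ into $\omega$. It also changes $C$ into $C_w$. So the algebra in parentheses is $\mathfrak B_w$.

### 6.3. Part 2

The ideal $\mathfrak m\mathfrak B_w$ is nilpotent. The quotient
$$\mathcal T=k_\omega H_w\#k[\Gamma/\Gamma_0]$$
is a twisted group algebra of a finite abelian group. So it is semisimple and its simple modules all have the same dimension. Their number is the number of central basis elements $gc_\nu$.

We claim that
$$[\lambda,(1-w)P]=1\quad\Longrightarrow\quad\lambda-w\lambda\in\Lambda. \tag{6}$$
We have $[\lambda,(1-w)\lambda']=[\lambda',(1-w^{-1})\lambda]$. This follows from $W$-invariance of the form, and is immediate for isolated vertices. Also, every character of $Q/NQ$ has the form $[\lambda',\cdot]$. So the hypothesis of (6) gives $(1-w^{-1})\lambda\in NQ$. Applying $-w$ gives $(1-w)\lambda\in NQ\cap Q_0$, and (5) proves the claim.

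For $g\in\Gamma$, the character $\mu\mapsto\chi_\mu(g)$ of $Q_0$ is trivial on $\Lambda$. By (5) it extends to $Q/NQ$, so the weight $\lambda$ in the definition of $\nu(g)$ exists. By (6), the map $g\mapsto\nu(g)$ is a well-defined homomorphism, trivial on $\Gamma_0$.

Now let $\nu=\lambda-w\lambda$. The element $gc_{-\nu}$ commutes with $\Gamma$ exactly when $\chi_\nu=1$. In that case $\omega(\nu,\mu)=[\lambda,\mu]$. So $gc_{-\nu}$ then commutes with every $c_\mu$ exactly when
$$[\lambda,\mu]=\chi_\mu(g)\qquad\text{for all }\mu\in(1-w)P.$$
By (6), this condition forces $\nu=\nu(g)$. Conversely, it holds for the weight $\lambda$ that defines $\nu(g)$. Thus the centre of $\mathcal T$ has the basis
$$\kappa_g=g\,c_{-\nu(g)},\qquad g\in\Gamma_w/\Gamma_0 .$$
Hence $A_\gamma$ has $n_w=[\Gamma_w:\Gamma_0]$ simple modules. Their common dimension $d$ satisfies
$$n_wd^2=m^2\,|H_w|\,[\Gamma:\Gamma_0]=N_w\,[\Gamma:\Gamma_0],$$
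so $d=d_w$.

### 6.4. Part 3

By part 1 we may work with $\mathfrak B_w$. The centre of $\mathcal T$ is a commutative twisted group algebra of $\Gamma_w/\Gamma_0$. So the character group of $\Gamma_w/\Gamma_0$ acts simply transitively on the central characters of $\mathcal T$, and hence on the simple modules.

The projective cover of a simple module $L$ is $\mathfrak B_w\otimes_{\mathcal T}L=C_w\otimes L$. Its $s$-th radical is $\mathfrak m^s\otimes L$. For $u\in C_w$ of degree $\mu$ we have $\kappa_gu=\psi_\mu(g)\,u\kappa_g$. So $u\otimes L\cong\psi_\mu\cdot L$ as a $\mathcal T$-module when $u\neq0$. This gives the stated layers. Finally, $\mathfrak m=0$ exactly when $w=w_0$.

The statements about $A^*$ follow by dualizing. ∎

## 7. Consequences and examples

**Reduced quantum Borel algebras.** Let $N$ be as in §2. After rescaling the grouplike elements, a fibre of the simply connected quantum Borel algebra over its Frobenius centre is $U_\zeta\#k[P/NP]$. Apply Theorem B with $Q_0=Q$, and extract matrix units as in §6.2. For $\zeta\in B^-wB^-$ we get
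$$U_\zeta\#k[P/NP]\cong\operatorname{Mat}_m\big((k_{\omega_0}H\boxtimes C)\#k[P/NP]\big),\qquad m^2=N^{\ell(w)}/|H|,$$
where $H$ is the image of $(1-w)P$ in $Q/NQ$. This identifies the reduced quantum Borel algebras of [BG] for every $w$.

**Quantum linear spaces.** Suppose all vertices are isolated, and let $\Sigma=\{i:\gamma(u_{\alpha_i})\ne0\}$. Then $w=\prod_{i\in\Sigma}s_i$. For $g\in\Gamma$ and $i\in\Sigma$, write $\chi_i(g)=q_{ii}^{\lambda_i}$. Then $g\in\Gamma_w$ exactly when $\prod_{i\in\Sigma}\chi_i^{\lambda_i}=1$. This gives the coradical for any number of deformed powers, of any orders.

In the setting of [B, Theorem 3.6], the characters $\chi_1$ and $\chi_2=\chi_1^a$ have the same order $N$ as $q_{11}$, and $q_{22}=q_{11}^{-a^2}$. If $\Sigma=\{1,2\}$, then $\lambda_1+a\lambda_2\equiv0\pmod N$, so $\Gamma_w=\Gamma$. Hence $A_\gamma^*\cong\mathcal M^c(N,k)^{\oplus N}$. This is Beattie's formula, without the assumption that $N$ is odd and squarefree.

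**Deforming only the highest root.** Let the diagram be connected, with highest root $\vartheta$ and dual Coxeter number $h^\vee$. Suppose that $\chi_\vartheta^N=1$, and that the only nonzero $u_\beta$ is $u_\vartheta=1-g_\vartheta^N$.

If $\gamma(g_\vartheta^N)\ne1$, then $\zeta_\gamma$ is a nontrivial element of the root subgroup of $\vartheta$. So $w=s_\vartheta$, which has length $2h^\vee-3$. Also $\Gamma_w=\ker\chi_\vartheta$, which has index $N$. Hence $A_\gamma$ has $[\Gamma:\Gamma_0]/N$ simple modules, each of dimension $N^{h^\vee-1}$. In type $E_8$ they have dimension $N^{29}$, and their projective covers have length $N^{63}$.
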